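\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ricci}{Ricci}
\DeclareMathOperator{\ricm}{Ric_-}
\DeclareMathOperator{\vol}{vol}
\def\R{\mathbb R}\def\bC{\mathbb C}
\def\cE{\mathcal E}\def\cD{\mathcal D}
\def\II{\mathrm{I\!I}}
\def\la{\langle}\def\ra{\rangle}

\begin{document}
\title[Castillon's theorem in higher dimension]{Castillon's theorem in higher dimension:\\ volume growth and conformal type under a spectral bound on the Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$ be a complete Riemannian manifold on which $\Delta-\lambda\ricm$ is non negative in $L^2$ for some $\lambda>(n-1)/4$. We prove that $M$ is conformally parabolic and that, for some $p>n$, the balls of the distance defined by $W^{1,p}$ functions have at most Euclidean volume. No Kato bound, gaugeability or Sobolev inequality is assumed, and the constant $(n-1)/4$ is optimal. The result gives a short common proof of the stable Bernstein theorem in $\R^4$, $\R^5$ and $\R^6$.
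\par
R\'ESUM\'E: Une vari\'et\'e compl\`ete sur laquelle $\Delta-\lambda\ricm\ge0$, avec $\lambda>(n-1)/4$, est conform\'ement parabolique, et son volume cro\^it de fa\c con au plus euclidienne pour une distance de Sobolev. La constante est optimale.
\end{abstract}
\maketitle

\section{Introduction}

On a surface, one spectral inequality controls both the growth of area and the conformal structure. This is a theorem of P.~Castillon \cite{Cast}.

\begin{thm}\label{castillon}
Let $(M^2,g)$ be a complete, non compact, oriented surface such that $\Delta+\lambda K_g\ge0$ for some $\lambda>\frac14$. Then every geodesic disc of radius $R$ has area at most $c(\lambda)R^2$, and $M$ is conformal to $\bC$ or to $\bC^*$.
\end{thm}

The question of what remains of this in higher dimension was raised by G.~Carron \cite{Car1,Car2}. Throughout, manifolds are connected and without boundary, $\Delta$ is the non negative Laplacian, $\rho(x)$ is the lowest eigenvalue of the Ricci tensor at $x$, and $\ricm=\max\{-\rho,0\}$. The notation $\Delta-\lambda\ricm\ge-K$ means
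$$\forall\psi\in C_0^\infty(M)\colon\ \lambda\int_M\ricm\psi^2\le\int_M|d\psi|^2+K\psi^2 .$$

Carron proved in \cite{Car1} that geodesic balls have Euclidean volume growth under two hypotheses. The first is the Sobolev inequality
\begin{equation}\label{Sob}\tag{Sob}
\forall\psi\in C_0^\infty(M)\colon\ \mu\|\psi\|_{\frac{2n}{n-2}}^2\le\|d\psi\|_2^2 .
\end{equation}
The second is the gaugeability of $\Delta-\lambda\ricm$ for some $\lambda>n-2$: this operator has a solution that lies between two positive constants. Gaugeability is a condition in $L^\infty$, much stronger than non negativity, and Carron doubted that non negativity alone could suffice. The following results are closest to ours.
\begin{enumerate}[-]
\item The condition $\Delta+\lambda\rho\ge0$ gives Euclidean volume growth in two special cases \cite{Car2}: Cartan--Hadamard $3$-manifolds with $\lambda>\frac12$, and rotationally symmetric metrics with $\lambda>\frac{n-1}4$.
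\item For $\lambda>n-2$, a change of time produces a weighted manifold with a lower Ricci bound and effective dimension larger than $n$ \cite{CMT,CMMR}.
\item For $\lambda>\frac{n-1}4$, a manifold with two ends splits \cite{APX,CMMR}; see also \cite{LW}. A sharp volume bound is known for closed manifolds on which the operator is positive \cite{AX}.
\item A pointwise gradient estimate for the Green kernel under spectral Ricci bounds is proved in \cite{CCMMR}, and gives a proof of the stable Bernstein theorem in $\R^4$.
\end{enumerate}

For geodesic balls, Carron's doubt is justified. When $n\ge4$ the Dirichlet energy does not see curves, so that one can shorten a line at almost no spectral cost (see \S\ref{examples}). We show that both conclusions of Theorem~\ref{castillon} survive in every dimension, provided that distances are measured with Sobolev functions instead of curves. For $p>n$, let
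$$d_p(x,y)=\sup\Big\{|f(x)-f(y)|^{\frac p{p-n}}\ ;\ f\in C^0\cap W^{1,p}_{\rm loc}(M),\ \int_M|df|^p\le1\Big\},$$
and let $B_p(x,R)=\{y\,;\,d_p(x,y)<R\}$. The power $d_p^{1-n/p}$ is the distance studied by Lee, Naber and Neumayer \cite{LNN}. With our normalization $d_p$ scales like a length, and on $\R^n$ it is a multiple of the Euclidean distance.

\begin{theo}\label{A}
Let $n\ge3$, $\lambda>\frac{n-1}4$ and $n<p<4\lambda+1$, with $p<4$ if $n=3$. There is a constant $\theta=\theta(n,\lambda,p)$ with the following property. If $(M^n,g)$ is complete and $\Delta-\lambda\ricm\ge-R^{-2}$, then for every $x\in M$ there is a continuous function $\xi\colon M\to[0,1]$ such that
$$\xi(x)=1,\qquad\vol\{\xi>0\}\le\theta R^n,\qquad\int_M|d\xi|^p\le\theta R^{n-p}.$$
In particular, if $\Delta-\lambda\ricm\ge0$, then
$$\forall x\in M,\ \forall R>0\colon\ \vol B_p(x,R)\le C(n,\lambda,p)\,R^n .$$
\end{theo}

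If $M$ satisfies the Euclidean Morrey inequality, that is $d_p\le Cd$, this bounds the volume of geodesic balls.

We turn to the conformal type. A manifold $(M^n,g)$ is \emph{conformally parabolic} if, for each compact set $K$, the infimum of $\int|d\psi|^n$ over the functions $\psi\in C_0^\infty(M)$ with $\psi\ge1$ on $K$ is zero \cite{ZK}. This property depends only on the conformal class, and for $n=2$ it is the usual parabolicity.

\begin{theo}\label{B}
Let $(M^n,g)$ be complete, $n\ge3$, and let $\lambda>\frac{n-1}4$. Assume that $\Delta-\lambda\ricm\ge0$, or only that $\Delta+\lambda\rho\ge0$ if $n\ge4$. Then $(M,g)$ is conformally parabolic.
\end{theo}

Both theorems fail on the hyperbolic space, where $\Delta-\frac{n-1}4\ricm\ge0$. Thus the constant is optimal, and for $n=2$ it is Castillon's.

In the setting of \cite{Car1} we obtain two-sided estimates, without gaugeability. Here $G$ is the Green kernel and $H$ is the heat kernel.

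\begin{theo}\label{C}
Let $n,\lambda,p$ be as in Theorem~\ref{A}. Assume that $(M^n,g)$ is complete, that \eqref{Sob} holds and that $\Delta-\lambda\ricm\ge0$. Then, with constants that depend only on $n,\lambda,p,\mu$:
\begin{enumerate}[i)]
\item $G(x,y)\simeq d_p(x,y)^{2-n}$,
\item $\vol B_p(x,R)\simeq R^n$,
\item $H(t,x,x)\simeq t^{-n/2}$,
\item every positive harmonic function $u$ on $B_p(x,CR)$ satisfies $\sup u\le C\inf u$ on $B_p(x,R)$.
\end{enumerate}
\end{theo}

One motivation for the question was the stable Bernstein problem \cite{Car2}. A stable minimal hypersurface satisfies our hypothesis with $\lambda=\frac n{n-1}$, which exceeds $\frac{n-1}4$ exactly when $n\le5$.

\begin{coro}\label{D}
Let $M^n\to N^{n+1}$ be a complete two-sided stable minimal immersion, where $3\le n\le5$ and $N$ has non negative sectional curvature. Then $M$ is conformally parabolic and satisfies the volume bound of Theorem~\ref{A}. If $N=\R^{n+1}$, then $M$ is a hyperplane.
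\end{coro}

The last assertion is not new. It is due to Chodosh and Li for $n=3$ \cite{CL}, to Chodosh, Li, Minter and Stryker for $n=4$ \cite{CLMS}, and to Mazet for $n=5$ \cite{Maz}. Our proof is the same in the three dimensions, and its growth estimate is intrinsic. It does not reach the case $n=6$, settled by Hong, Li and Wang \cite{HLW}.

We leave two questions aside: geodesic balls in dimension three, and the weaker hypothesis $\Delta+\lambda\rho\ge0$ in the cases not covered by Theorem~\ref{B}.

Let us explain the method. As in \cite{Car1}, we start from the fact that $G^m|d\log G|^q$ is a subsolution of $\Delta-q\ricm$ for suitable exponents $m$ and $q$ \cite{Yau,Col,CM}. Its source is a Dirac mass at the pole. An $L^2$ hypothesis gives no uniform control of the solution with such a source, and this is why gaugeability was needed. We therefore move the pole to a point $y$ of a level set of $G(x,\cdot)$, and we average over $y$. The averaged subsolution $Q$ has a source that satisfies a Hardy inequality, so that the $L^2$ theory applies to it. Averaging a Bochner formula over a family of kernels is familiar from the Fisher information of the heat kernel \cite{Bam,Ge}. The point here is to average with an exponent $q<1$. The average $Z$ of $G^m$ then satisfies
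$$|dZ|^p\le C\,Q^{p-1}\,\Delta Z,\qquad q=\frac{p-2}{p-1},$$
and the right hand side can be integrated precisely when $p<4\lambda+1$.

Section~2 collects the analytic tools, and Section~3 contains the main estimate. Theorems~\ref{A}, \ref{B} and~\ref{C} are proved in Sections~4, 5 and~6. The last section treats minimal hypersurfaces and examples.

\tableofcontents

\section{Preliminary}

\subsection{The setting}\label{setting}
We fix $n,\lambda,p$ as in Theorem~\ref{A} and we let
$$\gamma=\frac1\lambda,\qquad q_0=\frac{n-2}{n-1},\qquad q=\frac{p-2}{p-1},\qquad m=1-\frac q{n-2}.$$
The restrictions on $p$ give
\begin{equation}\label{exponents}
\gamma<\frac4{p-1},\qquad q_0<q<1,\qquad\frac1{p-1}\le m<1,\qquad q<2m .
\end{equation}
We treat two situations at the same time:
\begin{enumerate}[(I)]
\item $\kappa=1$ and $V=\ricm$;
\item $\kappa=0$, $V=-\rho$ and $n\ge4$.
\end{enumerate}
In both, $(M,g)$ is complete, $\ricci\ge-Vg$, and we assume that
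\begin{equation}\label{form}
\forall\psi\in C_0^\infty(M)\colon\ \int_MV\psi^2\le\gamma\,\cE(\psi),\qquad\text{where }\cE(\psi)=\int_M|d\psi|^2+\kappa\psi^2 .
\end{equation}
Up to Section~5, $G$ is the minimal Green kernel of $\Delta+\kappa$. Whenever we use it in situation (II), we assume that it exists. We write $G_x=G(x,\cdot)$ and $G\nu=\int G(\cdot,y)\,d\nu(y)$. Unless we say otherwise, constants depend only on $n,\lambda,p$ and on the exponents in the statement at hand. A \emph{cut-off} is a Lipschitz function $\eta\colon M\to[0,1]$ with compact support. By completeness, there are cut-offs $\eta_k\to1$ with $|d\eta_k|\le1/k$.

\subsection{Hardy inequality}
We say that $\psi$ is \emph{$C$-admissible} if it is the pointwise limit of continuous, compactly supported functions $\psi_k\in H^1$ with $\limsup\cE(\psi_k)\le C$.

\begin{lem}\label{hardy}
Let $S$ be a positive continuous function such that $(\Delta+\kappa)S=\nu$ is a non negative measure. If $\psi$ is $C$-admissible, then $\int\psi^2S^{-1}\,d\nu\le C$.
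\end{lem}

\begin{proof}
Test the equation with $\psi_k^2/S$, use $\la dS,d(\psi_k^2/S)\ra\le|d\psi_k|^2$, and apply Fatou's lemma.
\end{proof}

\subsection{Integration by parts for subsolutions}
The following estimate is of a classical type (see \cite{SSY,PRS}). It holds for any continuous $V$ and any $\gamma>0$ that satisfy \eqref{form}.

\begin{lem}\label{cacc}
Let $r\ge2$ and $a>0$ satisfy $4(r-1)/r^2>a\gamma$. Let $\sigma$ be a finite measure such that $\int\psi^2d\sigma\le\cE(\psi)$ for all $\psi\in C_0^\infty(M)$. Assume that $Q\in C^0\cap H^1_{\rm loc}$ is non negative and that
$$\Delta Q\le(aV+C_0\kappa)Q+C_0\,\sigma\quad\text{weakly}.$$
Then, for a constant $C=C(r,a,\gamma,C_0)$ and every cut-off $\eta$,
$$\cE(\eta Q^{r/2})\le C\sigma(M)+C\int_M(\kappa\eta^2+|d\eta|^2)\,Q^r .$$
\end{lem}

\begin{proof}
Let $\psi=Q^{r/2}$ and test the inequality with $\eta^2Q^{r-1}$. For any $\varepsilon>0$, the left hand side is
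\begin{multline*}
\frac{4(r-1)}{r^2}\int\eta^2|d\psi|^2+\frac4r\int\eta\psi\la d\eta,d\psi\ra\\
\ge\Big(\frac{4(r-1)}{r^2}-\varepsilon\Big)\int|d(\eta\psi)|^2-C_\varepsilon\int|d\eta|^2\psi^2 .
\end{multline*}
By \eqref{form} and the inequality $C_0Q^{r-1}\le\varepsilon Q^r+C_\varepsilon$, the right hand side is at most
$$(a\gamma+\varepsilon)\,\cE(\eta\psi)+C_0\kappa\int\eta^2\psi^2+C_\varepsilon\sigma(M).$$
It remains to choose $\varepsilon$ small.
\end{proof}

\subsection{Level sets of the Green kernel}\label{level}
Fix $x\in M$ and a regular value $\ell\in[1,2]$ of $G_x$. We define
$$E=\{G_x>\ell\},\qquad U=\min\{1,G_x/\ell\},\qquad\sigma_0=\ell^{-1}|dG_x|\,\mathcal H^{n-1}\big|_{\{G_x=\ell\}} .$$

\begin{lem}\label{U}
\begin{enumerate}[a)]
\item $U=G(\kappa\mathbf 1_E+\sigma_0)$. In particular
\begin{equation}\label{dichotomy}
1=\kappa\,G\mathbf 1_E(x)+\ell\,\sigma_0(M).
\end{equation}
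\item $\kappa\vol E\le\kappa\int U\le1$.
\item $\int\psi^2d\sigma_0\le\cE(\psi)$ for all $\psi\in C_0^\infty(M)$.
\item For every $s>\frac12$, the function $U^s$ is $C$-admissible and $\int|dU^s|^2\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $(\Delta+\kappa)U=\kappa\mathbf 1_E+\sigma_0$. Since $U$ is dominated by the potential $G_x$, it is itself a potential. This gives a), and \eqref{dichotomy} is the value at $x$. Property b) follows from $\kappa\int G_x\le1$, and c) from Lemma~\ref{hardy}.

For d), exhaust $M$ by smooth bounded domains $\Omega$, taking $\Omega=M$ if $M$ is closed. Define $U_\Omega$ as above from the Dirichlet kernel $G^\Omega_x$. The measure $(\Delta+\kappa)U_\Omega$ is carried by $\{G_x^\Omega\ge\ell\}$ and its potential equals $1$ at $x$, so its mass is at most $1$. Testing with $U_\Omega^{2s-1}$ gives
$$(2s-1)\int U_\Omega^{2s-2}|dU_\Omega|^2+\kappa\int U_\Omega^{2s}\le1 .$$
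Finally, $U_\Omega$ increases to $U$.
\end{proof}

\subsection{A formula for the gradient of the Green kernel}
For $\kappa=0$, the next inequality is the one used in \cite[\S2.6]{Car1}.

\begin{lem}\label{bochner}
Let $f$ be a positive solution of $(\Delta+\kappa)f=0$ on an open set, and let $W=(|d\log f|^2+\kappa)^{1/2}$. Then $z=f^mW^q$ satisfies
$$\Delta z\le(qV+C\kappa)z\quad\text{weakly}.$$
\end{lem}

\begin{proof}
The function $z$ is continuous and non negative, so it is enough to work where $W>0$. Let $h=\log f$ and $w=|dh|$, so that $\Delta h=w^2-\kappa$. Choose an orthonormal frame with $\nabla h=we_1$, and write $h_{ij}=\nabla dh(e_i,e_j)$. The Bochner formula gives
$$-\tfrac12\Delta W^2=|\nabla dh|^2-2w^2h_{11}+\ricci(dh,dh),$$
and $W\la dh,dW\ra=w^2h_{11}$. Hence
\begin{multline*}
-\frac{\Delta z}z=m\kappa-m(1-m)w^2-2q(1-m)\frac{w^2h_{11}}{W^2}\\
+\frac q{W^2}\Big(|\nabla dh|^2+(q-2)|dW|^2+\ricci(dh,dh)\Big).
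\end{multline*}
In both situations $\ricci(dh,dh)\ge-VW^2$. Moreover, with $T=\sum_{j\ge2}h_{1j}^2$,
$$|dW|^2\le h_{11}^2+T,\qquad|\nabla dh|^2\ge h_{11}^2+2T+\frac{(W^2+h_{11}-2\kappa)^2}{n-1}.$$
Let $a=h_{11}/W^2$ and $k=\frac1{n-2}$, so that $1-m=qk$. Substituting $w^2=W^2-\kappa$, we get
$$-\frac{\Delta z}z+qV\ge qW^2\Big[-mk-2qka+(q-1)a^2+\frac{(1+a)^2}{n-1}\Big]-C\kappa(1+|a|).$$
The bracket equals $(q-q_0)(a-k)^2$. Since $q>q_0$ and $W^2\ge\kappa$, the right hand side is at least $-C\kappa$.
\end{proof}

We apply this to $f=G_y$, and we denote the corresponding functions by $W_y$ and $z_y$. Near $y$, the kernel and its first two derivatives are asymptotic to those of the Euclidean Green function of $r=d(y,\cdot)$. Because $(n-2)m+q=n-2$, we have $z_y\le Cr^{2-n}$ and $|dz_y|\le Cr^{1-n}$ for small $r$. The Green formula on the complement of a small ball then shows that
\begin{equation}\label{pole}
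\Delta z_y\le(qV+C\kappa)z_y+C\delta_y\quad\text{on }M,
\end{equation}
in the sense of distributions.

\section{Averaging over the pole}

We keep the notation of \S\ref{level}. By \eqref{dichotomy}, the hypothesis of the next proposition always holds in situation (II).

\begin{prop}\label{main}
Assume that $\ell\,\sigma_0(M)\ge\frac12$. Then there is a continuous function $\xi\colon M\to[0,1]$ such that
$$\xi(x)=1,\qquad\{\xi>0\}\subset\{U>1/C\},\qquad\int_M|d\xi|^2+|d\xi|^p\le C .$$
\end{prop}

\subsection{Three averages}
Let $\sigma$ be the restriction of $\sigma_0$ to a compact set, chosen so that $\ell\,\sigma(M)\ge\frac14$. We have $\sigma(M)\le1$ and $G\sigma\le U$. Define
$$Z=\int G_y^m\,d\sigma(y),\qquad Q=\int G_y^mW_y^q\,d\sigma(y),\qquad F=\int G_y^mW_y^2\,d\sigma(y).$$
The measure $\sigma$ has a bounded density on a compact piece of a hypersurface. Hence $Z$ and $Q$ are continuous, $Z$ is positive and belongs to $W^{1,1}_{\rm loc}$, and $F\in L^1_{\rm loc}$ because $m<1$.

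Since $G(x,y)=\ell$ on the support of $\sigma$, and by Jensen's inequality,
\begin{equation}\label{Zbounds}
Z(x)=\ell^m\sigma(M)\ge\tfrac18,\qquad Z\le(G\sigma)^m\le U^m\le1 .
\end{equation}
Next, $|dZ|\le\int G_y^mW_y\,d\sigma(y)$ and $q(p-1)+2=p$. H\"older's inequality therefore gives
\begin{equation}\label{holder}
|dZ|^p\le Q^{p-1}F,\qquad|dZ|^2\le ZF,\qquad Q\le Z\,(F/Z)^{q/2}.
\end{equation}

\subsection{Two differential inequalities}
As $m<1$, the distribution $\Delta G_y^m$ has no mass at $y$, and
$$(\Delta+\kappa)G_y^m=(1-m)\,G_y^m\big(\kappa+m|d\log G_y|^2\big)\ge m(1-m)\,G_y^mW_y^2 .$$
Thus $(\Delta+\kappa)Z\ge m(1-m)F$. By Lemma~\ref{hardy},
\begin{equation}\label{Fhardy}
\int_M\frac FZ\,\psi^2\le\frac C{m(1-m)}\quad\text{for every $C$-admissible $\psi$.}
\end{equation}

On the other hand, integrating \eqref{pole} with respect to $\sigma$ gives
\begin{equation}\label{Qeq}
\Delta Q\le(qV+C\kappa)Q+C\sigma .
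\end{equation}
In particular $Q$ is locally a difference of bounded superharmonic functions, so $Q\in H^1_{\rm loc}$. By Lemma~\ref{U}~c), the measure $\sigma$ satisfies the hypothesis of Lemma~\ref{cacc}.

\subsection{Integral estimates}
At $r=p-1$, the inequality $4(r-1)/r^2>q\gamma$ reads $\gamma<4/(p-1)$. It is here that the value of $\lambda$ matters. The function $4(r-1)/r^2$ is decreasing for $r\ge2$, so there is $r_1>p-1$ such that
$$\frac{4(r-1)}{r^2}>q\gamma\quad\text{for all }r\in[2,r_1].$$
Let $r_0=\min\{r_1,2/q\}$. By \eqref{exponents}, we have $r_0>2$ and $mr_0>1$. In situation (II) we have $q>\frac23$, hence $r_0=2/q$. In situation (I) we have $F\ge Z$. In both cases \eqref{Zbounds} and \eqref{holder} give
$$Q^{r_0}\le U^{mr_0}\,\frac FZ .$$
By Lemma~\ref{U}~d) and \eqref{Fhardy}, it follows that $\int Q^{r_0}\le C$.

Assume now that $\int Q^r\le C$ for some $r\in[r_0,r_1]$. Apply Lemma~\ref{cacc} to \eqref{Qeq}, with the cut-offs $\eta_k$. It shows that $Q^{r/2}$ is $C$-admissible. Using \eqref{Fhardy} and the inequality $Q^{2/q}\le F/Z$, we obtain
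\begin{equation}\label{step}
\int_MQ^{r+2/q}\le\int_MQ^r\,\frac FZ\le C .
\end{equation}
The intermediate exponents are controlled by H\"older's inequality. After finitely many steps, \eqref{step} holds for $r=r_1$.

\subsection{End of the proof of Proposition~\ref{main}}
Let
$$\xi=\min\{1,(16Z-1)_+\}\quad\text{and}\quad\Sigma=\{Z>\tfrac1{16}\}.$$
By \eqref{Zbounds}, we have $\xi(x)=1$, and $U>16^{-1/m}$ on $\Sigma$. Hence \eqref{Fhardy} with $\psi=U$ gives $\int_\Sigma F\le C$. Finally, by \eqref{holder} and \eqref{step},
$$\int_\Sigma|dZ|^2+|dZ|^p\le\int_\Sigma(1+Q^{p-1})F\le\int_\Sigma(2+Q^{r_1})F\le C.\eqno\qed$$

\section{Volume growth estimate}

In situation (I), the hypothesis of Proposition~\ref{main} can fail when the manifold is collapsed near $x$. The other term of \eqref{dichotomy} is then large, and a single potential will serve as a test function.

\subsection{A gradient estimate}
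Let $s_1=(p-2)/2>\frac12$ and $s_0=\min\{1,s_1\}$. We claim that
\begin{equation}\label{srange}
2s-q_0>\gamma s^2\quad\text{for all }s\in[s_0,s_1].
\end{equation}
This holds at $s=s_1$, because $\gamma s_1^2<(p-2)^2/(p-1)=2s_1-q$. It holds at $s=q_0\le s_0$, because $\gamma q_0<1$. The claim follows by concavity.

\begin{lem}\label{grad}
Let $s\in[s_0,s_1]$, let $f$ be smooth, let $u=|df|$ and let $\eta$ be a cut-off.
\begin{enumerate}[a)]
\item In situation (I), assume that $|\Delta f|\le U$ and let $w=\max\{u,U\}$. Then
$$\cE(\eta w^s)\le C\int(\eta^2+|d\eta|^2)\,w^{2s}+C\int|dU^s|^2 .$$
\item In situation (II), where $s\ge1$,
$$\cE(\eta u^s)\le C\int|d\eta|^2u^{2s}+C\int\eta^2u^{2s-2}(\Delta f)^2 .$$
\end{enumerate}
\end{lem}

\begin{proof}
For a Lipschitz function $\chi$ with compact support, the Bochner formula gives
\begin{equation}\label{intboch}
\int\chi|\nabla df|^2+u\la du,d\chi\ra=\int\chi(\Delta f)^2-\Delta f\la df,d\chi\ra-\chi\ricci(df,df).
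\end{equation}
We also use the refined Kato inequality
$$|\nabla df|^2\ge\Big(\frac n{n-1}-\varepsilon\Big)|du|^2-C_\varepsilon(\Delta f)^2 .$$

For a), take $\chi=\eta^2w^{2s-2}$. Note that $\frac n{n-1}+2s-2=2s-q_0$. On $\{u>U\}$ we have $w=u$, and the integrand on the left of \eqref{intboch} is at least
$$(2s-q_0-2\varepsilon)\,\eta^2w^{2s-2}|dw|^2-C_\varepsilon(\eta^2+|d\eta|^2)w^{2s}.$$
On $\{u\le U\}$ we have $dw=dU$ almost everywhere. There we absorb $|du|$ in $|\nabla df|^2$, and the integrand is at least $-C\eta^2|dU^s|^2-C|d\eta|^2w^{2s}$. Since $|\Delta f|\le w$ and $V\ge0$, the right hand side of \eqref{intboch} is at most
$$\int V\eta^2w^{2s}+\varepsilon\int\eta^2w^{2s-2}|dw|^2+C_\varepsilon\int(\eta^2+|d\eta|^2)w^{2s}.$$
With \eqref{form}, we arrive at
$$\frac{2s-q_0-3\varepsilon}{s^2}\int\eta^2|dw^s|^2\le\gamma\,\cE(\eta w^s)+C_\varepsilon\int(\eta^2+|d\eta|^2)w^{2s}+C\int|dU^s|^2 .$$
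We conclude with \eqref{srange}.

For b), take $\chi=\eta^2(u^2+\delta)^{s-1}$ and let $\delta\to0$. The computation made on $\{u>U\}$ now applies everywhere. The terms that contain $\Delta f$ contribute $C_\varepsilon\int\eta^2u^{2s-2}(\Delta f)^2$. The curvature term is at most $\int V(\eta u^s)^2$, whatever the sign of $V$.
\end{proof}

We will combine this with an elementary inequality. If $|f|\le1$ and $|\Delta f|\le1$, then $\int u^2\psi^2=\int f\psi^2\Delta f-2f\psi\la df,d\psi\ra$, so that
\begin{equation}\label{uhardy}
\int_Mu^2\psi^2\le C\int_M|d\psi|^2+\psi^2
\end{equation}
for every $\psi\in H^1$ with compact support.

\subsection{The collapsed case}

\begin{prop}\label{collapsed}
In situation (I), the conclusion of Proposition~\ref{main} also holds when $G\mathbf 1_E(x)\ge\frac12$.
\end{prop}

\begin{proof}
Choose $\phi\in C_0^\infty(E)$ with $0\le\phi\le1$, such that $f=G\phi$ satisfies $f(x)\ge\frac14$. By Lemma~\ref{U} we have $0<f\le U$. Hence $|\Delta f|=|\phi-f|\le U$. Let $u=|df|$ and $w=\max\{u,U\}$.

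Testing the equation of $f$ with $f^{2s_0-1}$ on an exhaustion gives $\int f^{2s_0-2}u^2\le C\vol E\le C$. Since $\frac12<s_0\le1$ and $f\le U\le1$, we have
$$w^{2s_0}\le U+f^{2s_0-2}u^2,$$
and therefore $\int w^{2s_0}\le C$.

Assume that $\int w^{2s}\le C$ for some $s\in[s_0,s_1]$. Lemma~\ref{grad}~a) and Lemma~\ref{U}~d) give $\cE(\eta_kw^s)\le C$. By \eqref{uhardy}, we get $\int u^2w^{2s}\le C$, and so $\int w^{2s+2}\le C$. After finitely many steps, $\int w^r\le C$ for all $r\in[2s_0,p]$. The function $\xi=\min\{1,(8f-1)_+\}$ has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
By scaling we can assume that $R=1$, and we are in situation (I). By \eqref{dichotomy}, one of Propositions~\ref{main} and~\ref{collapsed} applies. It provides $\xi$, and Lemma~\ref{U}~b) gives $\vol\{\xi>0\}\le C\int U\le C$. This proves the first assertion.

If $\xi(y)=0$, then $d_p(x,y)\ge\|d\xi\|_p^{-p/(p-n)}\ge cR$. Hence
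\begin{equation}\label{inclusion}
B_p(x,cR)\subset\{\xi>0\}\subset\big\{y\ ;\ (\Delta+R^{-2})^{-1}(x,y)\ge cR^{2-n}\big\}.
\end{equation}
When $\Delta-\lambda\ricm\ge0$ this holds for every $R>0$, which gives the second assertion.\qed

\section{The conformal type}

\subsection{A criterion}
Let $\cD$ be the space of continuous functions $f$ for which there are compactly supported Lipschitz functions $f_k$ such that $f_k\to f$ locally uniformly and $df_k\to df$ in $L^n$. If $1\in\cD$, then $M$ is conformally parabolic. We use two standard facts.
\begin{enumerate}[-]
\item Since $M$ is complete, every continuous function in $W^{1,n}(M)$ belongs to $\cD$.
\item By Mazur's lemma, a locally uniform limit of functions $f_k\in\cD$ with $\sup_k\|df_k\|_n<\infty$ belongs to $\cD$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{B} when $\Delta-\lambda\ricm\ge0$}
Fix $x$ and an exponent $p$ as in Theorem~\ref{A}. Let $\xi_R$ be the function given by this theorem. It belongs to $W^{1,n}(M)$, and H\"older's inequality gives $\int|d\xi_R|^n\le\theta$. When $R\to\infty$, we have $\|d\xi_R\|_p\to0$ and $\xi_R(x)=1$. As $p>n$, the local Morrey inequality shows that $\xi_R\to1$ locally uniformly. Hence $1\in\cD$.

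\subsection{Proof of Theorem~\ref{B} when $\Delta+\lambda\rho\ge0$ and $n\ge4$}
We are in situation (II). Fix a non zero function $\phi\in C_0^\infty(M)$ with $0\le\phi\le1$. For $\varepsilon\in(0,1]$, let
$$f_\varepsilon=(\Delta+\varepsilon+\phi)^{-1}\phi .$$
Then $0<f_\varepsilon\le1$, and both $\varepsilon\int f_\varepsilon$ and $\int|df_\varepsilon|^2$ are at most $\int\phi$. Hence $\Delta f_\varepsilon=\phi(1-f_\varepsilon)-\varepsilon f_\varepsilon$ is bounded in $L^1$, and $|\Delta f_\varepsilon|\le1$.

Let $u=|df_\varepsilon|$. For $s\in[1,s_1]$ we have $u^{2s-2}(\Delta f_\varepsilon)^2\le u^{2s}+|\Delta f_\varepsilon|^{2s}$. So Lemma~\ref{grad}~b) and \eqref{uhardy} turn a bound on $\|u\|_{2s}$ into a bound on $\|u\|_{2s+2}$. Starting from $s=1$, we find that $\|df_\varepsilon\|_n$ is bounded independently of $\varepsilon$. In particular $f_\varepsilon\in W^{1,n}(M)$. As $\varepsilon\to0$, these functions increase locally uniformly to a positive superharmonic function $f_0$, and $f_0\in\cD$.

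If $\Delta$ has no positive Green kernel, then $f_0$ is constant and we are done.

Otherwise $f_0\ge c\min\{G_x,1\}$ for some $c>0$. Proposition~\ref{main}, applied to the metric $R^{-2}g$, gives functions $\xi_R$ with $\xi_R(x)=1$ and
$$\{\xi_R>0\}\subset\{G_x\ge R^{2-n}/C\},\quad\int|d\xi_R|^2\le CR^{n-2},\quad\int|d\xi_R|^p\le CR^{n-p}.$$
By interpolation $\int|d\xi_R|^n\le C$, and as before $\xi_R\to1$ locally uniformly. It remains to check that $\xi_R\in\cD$. There is $c_R>0$ such that $f_0\ge c_R$ on $\{\xi_R>0\}$. For fixed $R$, the functions $\xi_R\min\{1,f_\varepsilon/c_R\}$ belong to $W^{1,n}(M)$, their differentials are bounded in $L^n$, and they converge locally uniformly to $\xi_R$. Hence $\xi_R\in\cD$, and so $1\in\cD$.\qed

\section{Case of manifolds with a Sobolev inequality}

In this section we prove Theorem~\ref{C}. Now $G$ is the Green kernel of $\Delta$, and the constants may also depend on $\mu$. We use the following consequences of \eqref{Sob} (see \cite[\S2.2]{Car1}):
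\begin{equation}\label{sobfacts}
H(t,x,x)\le Ct^{-\frac n2},\quad G(x,y)\le Cd(x,y)^{2-n},\quad\vol\{G_x>t\}\le Ct^{-\frac n{n-2}}.
\end{equation}
We also use the inequality $\|\psi\|_\infty\le C\vol(\{\psi\ne0\})^{\frac1n-\frac1p}\|d\psi\|_p$ for compactly supported $\psi$, which follows from \eqref{Sob} by \cite{BCLS}.

\subsection{The Green kernel}
The lower bound in i) follows from \eqref{inclusion}, because $G$ dominates the kernel of $(\Delta+R^{-2})^{-1}$.

For the upper bound, we can assume by scaling that $d_p(x,y)=1$. Choose $f$ with $f(x)=0$, $f(y)=1$ and $\|df\|_p\le2$. The function $v=(G_x-1)_+$ has compact support, and it is bounded and subharmonic near $\{f\ge\frac12\}$. Choose $r_0>1$ such that $r_0\frac p{p-2}<\frac n{n-2}$. Let $\Phi$ be a bounded Lipschitz function that vanishes on $(-\infty,\frac12]$, and let $\eta=\Phi(f)$. For $r\ge r_0$, the Caccioppoli and Sobolev inequalities give
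$$\|\eta\,v^{r/2}\|^2_{\frac{2n}{n-2}}\le C\int|d\eta|^2v^r\le C\|\Phi'\|_\infty^2\Big(\int_{\{\eta\ne0\}}v^{\frac{rp}{p-2}}\Big)^{\frac{p-2}p}.$$
Since $\frac p{p-2}<\frac n{n-2}$, Moser's iteration on the sets $\{f>\frac34-2^{-j}\}$, $j\ge2$, yields
$$v(y)\le C\|v\|_{\frac{r_0p}{p-2}} .$$
This norm is bounded by the last inequality of \eqref{sobfacts}. Hence $G(x,y)\le C$.

\subsection{Volume and heat kernel}
The upper bound in ii) is part of Theorem~\ref{A}. The function $\xi$ of that theorem vanishes outside $B_p(x,CR)$, by \eqref{inclusion} and i). Hence
$$1\le C\vol\big(B_p(x,CR)\big)^{\frac1n-\frac1p}R^{\frac np-1},$$
which is the lower bound.

For iii), let $\tau$ be the exit time from $\Omega=\{G_x>R^{2-n}\}$ of the diffusion generated by $-\Delta$. By i) and ii),
$$\mathbb E_x\tau=\int(G_x-R^{2-n})_+\ge cR^2 .$$
By \eqref{sobfacts}, we also have $\sup_y\mathbb E_y\tau\le C(\vol\Omega)^{2/n}\le CR^2$. The Markov property gives $\mathbb E_x\tau\le t+CR^2\,\mathbb P_x(\tau>t)$. For $t=cR^2/2$ we obtain $\int_\Omega H(t,x,\cdot)\ge c'$. The Cauchy--Schwarz inequality then gives $H(2t,x,x)\ge c'^2/\vol\Omega\ge c''t^{-n/2}$.

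\subsection{Harnack inequality}
We use the balayage argument of \cite{Bou}. For a large constant $L$, let
$$K=\{G_x\ge(LR)^{2-n}\}\subset\Omega=\{G_x>(L^2R)^{2-n}\}.$$
By i) we have $B_p(x,R)\subset\operatorname{int}K$ and $\Omega\subset B_p(x,L^3R)$. A positive harmonic function on $\Omega$ coincides, in the interior of $K$, with a potential $G^\Omega\nu$ of a measure $\nu$ carried by $\partial K$. For $y\in B_p(x,R)$ and $z\in\partial K$,
$$G(y,z)\ge G^\Omega(y,z)\ge G(y,z)-\sup_{\partial\Omega}G_z .$$
As $d_p^{1-n/p}$ is a distance, i) shows that $G^\Omega(y,z)\simeq(LR)^{2-n}$ when $L$ is large enough. This proves iv).\qed

\section{Minimal hypersurfaces and examples}

\subsection{Proof of Corollary~\ref{D}}
Let $\II$ be the second fundamental form. The Gauss equation gives $\ricm\le\frac{n-1}n|\II|^2$, and stability gives $\Delta-|\II|^2\ge0$. Hence Theorems~\ref{A} and~\ref{B} apply with $\lambda=\frac n{n-1}$.

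When $N=\R^{n+1}$, we conclude with the estimate of Schoen, Simon and Yau \cite{SSY}, which we recall. By Simons' identity and the refined Kato inequality, $Q=|\II|^{(n-2)/n}$ satisfies $\Delta Q\le\frac{n-2}n|\II|^2Q$ weakly. We apply Lemma~\ref{cacc} with
$$V=|\II|^2,\quad\gamma=1,\quad\kappa=0,\quad\sigma=0,\quad a=\tfrac{n-2}n,\quad r=n .$$
Its hypothesis reads $4(n-1)>n(n-2)$, which holds for $n\le5$. Using stability once more, we get $\int\eta^2|\II|^n\le C\int|d\eta|^2|\II|^{n-2}$. Replacing $\eta$ by $\eta^{n/2}$ and using H\"older's inequality, we obtain
$$\int_M\eta^n|\II|^n\le C\int_M|d\eta|^n .$$
Since $M$ is conformally parabolic, $\II=0$.\qed

\subsection{Optimality}\label{examples}
On the hyperbolic space $\mathbb H^n$, we have $\Delta-\frac{n-1}4\ricm=\Delta-\frac{(n-1)^2}4\ge0$. This space is conformal to a Euclidean ball, so it is not conformally parabolic. Chaining the local Morrey inequality along a geodesic gives $d_p\le C(1+d)^{\frac{p-1}{p-n}}$, so the balls $B_p$ grow faster than any polynomial. Hence neither theorem extends to $\lambda=\frac{n-1}4$.

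Finally, we check that $d_p$ cannot be replaced by the geodesic distance when $n\ge4$, however large $\lambda$ is. The construction is in the spirit of the examples of \cite{LNN}. For $(t,y)\in\R\times\R^{n-1}$ and a small $\varepsilon>0$, let
$$a(t)=(1+\varepsilon^2t^2)^{-\frac1{2\varepsilon}},\qquad\varrho=\sqrt{|y|^2+a(t)^2},\qquad g=\varrho^{2\varepsilon}\,\mathrm{eucl}.$$
This metric is complete, because $\varrho^\varepsilon\ge(1+\varepsilon^2t^2)^{-1/2}$. As $|a'|+|a''|\le3$, we have $|d\log\varrho|\le C/\varrho$ and $|\ricci|_g\le C\varepsilon\varrho^{-2-2\varepsilon}$. For $\psi\in C_0^\infty(\R^n)$, let $\varphi=\varrho^{(n-2)\varepsilon/2}\psi$. The Hardy inequality on $\R^{n-1}$ gives, for small $\varepsilon$,
$$\int|d\psi|_g^2\,d\!\vol_g\ge\frac14\int|d\varphi|^2\,dt\,dy\ge\frac c\varepsilon\int|\ricci|_g\,\psi^2\,d\!\vol_g .$$
So $g$ satisfies \eqref{Sob}, and $\Delta-\lambda\ricm\ge0$ for $\lambda=c/\varepsilon$. For large $T$, the tube $\{|t|\le T,\ 1\le|y|\le2\}$ has volume at least $cT$. Travelling along the axis $\{y=0\}$, we see that it lies within distance $\varepsilon^{-1}\log T+C$ of the origin. Hence geodesic balls grow exponentially.

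\end{document}
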